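\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Cb}{\mathrm{C}^{\mathrm{b}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathrm{D}^{\mathrm{perf}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\Nb}{\overline{N}}
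\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Determinant functors without a t-structure]{Determinant functors on triangulated categories without a t-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuning compared determinant functors on a triangulated category with a bounded t-structure to those on its heart. We prove comparison theorems which need no t-structure. A determinant functor on an exact category, or on a stable Waldhausen category, passes to the associated triangulated category if and only if it is trivial on every automorphism $\theta$ in that triangulated category with $(\theta-1)^4=0$. No other exponent has this property. For an arbitrary small triangulated category we identify the target of the universal determinant functor with an explicit cokernel, and obtain a six term exact sequence for $K_0$ and $K_1$. From this we deduce a theorem of the heart for bounded weight structures, without assuming a model.
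\end{abstract}

\maketitle

\section{Introduction}

The determinant of a perfect complex was constructed by Knudsen and Mumford \cite{KM}, and its formal properties were axiomatized for exact categories by Deligne \cite{De} and Knudsen \cite{Kn}. It has been known since an example of Ferrand from 1968 \cite{Fe} that this determinant is not compatible with distinguished triangles. In the form given by Vaknin \cite{Va} the obstruction is the following. If $x^2=0$ in a ring $R$, then $(1,1+x,1)$ is an automorphism of a distinguished triangle on $x:R\to R$, so a determinant which respects triangles must be trivial on $1+x$.

Breuning \cite{Br1} introduced the category $\det(\calT,\calP)$ of determinant functors from a triangulated category $\calT$ to a Picard category $\calP$, and proved two theorems about it. The first constructs a universal determinant functor by generators and relations, and so defines groups $K_0(\calT)$ and $K_1(\calT)$. The second says that $\det(\calT,\calP)\to\det(\calE,\calP)$ is an equivalence when $\calE$ is the heart of a non-degenerate bounded t-structure. Muro, Tonks and Witte \cite{MTW} proved the analogue of the second theorem for Neeman's $K$-theories \cite{Ne3} in degrees $0$ and $1$. Much less was known in the absence of a t-structure. The closest result is again due to Breuning \cite{Br2}: for a ring $R$ the map $K_1(R)\to K_1(\Dp(R))$ is surjective, it is bijective if $R$ is regular, and it is not injective for the dual numbers. Its kernel was not identified.

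We first solve the comparison problem for every exact category $\calE$. Call an automorphism $\theta$ \emph{$e$-unipotent} if $(\theta-1)^e=0$. We show that
\[
\det(\Db(\calE),\calP)\to\det(\calE,\calP)
\]
is fully faithful, and that a determinant functor lies in its essential image precisely when its extension to complexes is trivial on the $4$-unipotent automorphisms in $\Db(\calE)$. For abelian $\calE$ this condition always holds, and one recovers Breuning's theorem for $\Db(\calE)$. The same criterion applies to every triangulated category with a Waldhausen model (Theorem \ref{thm_model}). The exponent $4$ can be neither lowered nor raised. For Neeman's group $K_1({}^d\Db(\calE))$ the correct exponent is $3$, and we obtain an example in which his group differs from Breuning's.

We then drop the model as well. Let $\calT$ be any small triangulated category, $\calT^\oplus$ its underlying additive category, and $\calA$ its Freyd envelope, which is abelian. Theorem \ref{thm_general} describes $\det(\calT,\calP)$ in terms of determinant functors on the exact categories $\calT^\oplus$ and $\calA$. It makes Breuning's universal determinant functor explicit, and gives an exact sequence
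\[
K_1(\calA)\to K_1(\calT^\oplus)/N_4(\calT)\to K_1(\calT)\to
K_0(\calA)\to K_0(\calT^\oplus)\to K_0(\calT)\to 0,
\]
where $N_4(\calT)$ consists of the classes of $4$-unipotent automorphisms. We use this sequence to prove a comparison theorem for the heart $\calH$ of a bounded weight structure on $\calT$ (Theorem \ref{thm_weight}). In particular $K_1(\calH)\to K_1(\calT)$ is surjective, and its kernel consists of classes of unipotent automorphisms.

The view of a distinguished triangle as a three step resolution in $\calA$ is due to Heller \cite{He}, and sequences of the above shape for module categories go back to Auslander and Reiten \cite{AR}. The way we pass from a model to its homotopy category follows \cite[\S 3]{Br2}; the new point there is the determination of the relations. We do not reprove Breuning's theorem for t-structures without a model, and we say nothing about higher $K$-groups. The auxiliary bounds $16$ and $32$ in Corollary \ref{cor_rings} and Theorem \ref{thm_weight} are not claimed to be optimal.

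After fixing notation in \S\ref{sec_prelim}, we show in \S\ref{sec_octa} that the non-uniqueness in the octahedral axiom is measured by $4$-unipotent automorphisms. Categories with a model are treated in \S\ref{sec_model}, arbitrary triangulated categories in \S\ref{sec_general}, and weight structures in \S\ref{sec_weight}.

\section{Preliminaries}
\label{sec_prelim}

Here we recall determinant functors, introduce the groups $N_e$, and list the properties of the Freyd envelope which we need. The domain of a determinant functor is always assumed to be essentially small.

\subsection{Determinant functors}

We use the terminology of \cite[\S 2]{Br1} for Picard categories and suppress their constraints. The automorphism group of any object of $\calP$ is identified with $\pi_1(\calP)$, and $\varepsilon(x)\in\pi_1(\calP)$ is the symmetry of $x\otimes x$. It has order at most $2$. For a subgroup $N\subseteq\pi_1(\calP)$, let $\calP/N$ be the Picard category obtained by identifying morphisms which differ by an element of $N$. Monoidal functors on $\calP/N$ are the same as monoidal functors on $\calP$ which vanish on $N$.

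Let $\calT$ be triangulated with translation $T$. A \emph{frame} on composable morphisms $a,b$ consists of distinguished triangles
\begin{gather*}
\Delta_1: A\xrightarrow{a}B\xrightarrow{p}C'\xrightarrow{\delta_1}TA,\qquad
\Delta_2: A\xrightarrow{ba}C\xrightarrow{j}B'\xrightarrow{\delta_2}TA,\\
\Delta_3: B\xrightarrow{b}C\xrightarrow{q}A'\xrightarrow{\delta_3}TB.
\end{gather*}
A \emph{filling} of the frame is a pair $(i,k)$ such that
\[
\Delta_4: C'\xrightarrow{i}B'\xrightarrow{k}A'\xrightarrow{Tp\circ\delta_3}TC'
\]
is distinguished and
\begin{equation}
\label{eqn_filling}
ip=jb,\qquad \delta_2i=\delta_1,\qquad kj=q,\qquad \delta_3k=Ta\circ\delta_2.
\end{equation}
A frame with a filling is an octahedral diagram in the sense of \cite{Br1}. A distinguished triangle is \emph{split} if its third morphism is zero. We write $S(X,Z)$ for the split triangle $X\to X\oplus Z\to Z\to TX$.

A determinant functor $f=(f_1,f_2):\calT\to\calP$, also written $[\cdot]$, consists of a functor $f_1:\calT_\iso\to\calP$ and an isomorphism $[\Delta]:[Y]\to[X]\otimes[Z]$ for each distinguished triangle $\Delta:X\to Y\to Z\to TX$. There are three axioms. \emph{Naturality} says that $[\Delta]$ is natural for isomorphisms of triangles. \emph{Commutativity} says that $[S(X,Z)]$ and $[S(Z,X)]$ correspond under the symmetry of $\calP$. \emph{Associativity} says that every octahedral diagram satisfies
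\begin{equation}
\label{eqn_assoc}
([\Delta_1]\otimes\id)\circ[\Delta_3]=(\id\otimes[\Delta_4])\circ[\Delta_2].
\end{equation}

Determinant functors on exact or Waldhausen categories are defined in the same way, using isomorphisms or weak equivalences, short exact or cofibre sequences, and the four such sequences attached to two composable cofibrations. Universal determinant functors exist in both cases, and $\pi_0$ and $\pi_1$ of the target $\calV(-)$ are the usual groups $K_0$ and $K_1$; see \cite[\S 4]{De} and \cite[\S 1]{MTW}. For triangulated categories this is the definition of $K_0$ and $K_1$.

\subsection{Unipotent automorphisms}

Let $\calB$ be an additive category, and write $\calB^\oplus$ for $\calB$ with the split exact structure. A determinant functor on $\calB^\oplus$ is symmetric monoidal for $\oplus$, and $[-\id_X]=\varepsilon([X])$ by \cite[\S 4.9]{De}. We will identify $[X\oplus Y]$ with $[X]\otimes[Y]$.

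The group $K_1(\calB^\oplus)$ is generated by the isomorphism classes $\cl{\theta}$ of automorphisms, subject to additivity for composites and direct sums. Unitriangular matrices have class $0$. If $1+xy$ is invertible then so is $1+yx$, and the two have the same class.

\begin{definition}
Let $N_e(\calB)\subseteq K_1(\calB^\oplus)$ be the set of classes of $e$-unipotent automorphisms. A functor $\calB_\iso\to\calP$ is \emph{$e$-trivial} if it sends all $e$-unipotent automorphisms to identities. A determinant functor is $e$-trivial if its underlying functor is.
\end{definition}

Direct sums and inverses of $e$-unipotent automorphisms are $e$-unipotent, so $N_e(\calB)$ is a subgroup. The next lemma is Higman's linearization trick with control of the degree.

\begin{lemma}
\label{lem_higman}
Suppose that $U(t)=1+c_1t+c_2t^2\in\End(X)[t]$ has an inverse $V(t)$ of degree at most $2$. Then $\cl{U(1)}\in N_4(\calB)$.
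\end{lemma}

\begin{proof}
On $X\oplus X$ put
\[
m=\mat{c_1}{c_2}{-1}{0},\qquad\text{so that}\qquad
(1+tm)^{-1}=\mat{V}{-tVc_2}{tV}{1-t^2Vc_2}.
\]
The coefficient of $t^4$ in $VU=1$ shows that $Vc_2$ has degree at most $1$. Hence $(1+tm)^{-1}=\sum_n(-tm)^n$ has degree at most $3$, and $m^4=0$. Elementary operations transform $1+m$ into $U(1)\oplus 1$.
\end{proof}

\subsection{The Freyd envelope}

The Freyd envelope $\calA$ of $\calT$ is the abelian category of finitely presented additive contravariant functors from $\calT$ to abelian groups; see \cite[Chap.\ 5]{Ne2}. It contains $\calT$ as a full subcategory, and distinguished triangles give long exact sequences in $\calA$. Objects of $\calT$ are projective and injective in $\calA$, and every object of $\calA$ is the cokernel of a morphism in $\calT$. Cohomological functors on $\calT$, and natural transformations between them, extend in an essentially unique way to exact functors on $\calA$. In particular $T$ extends to $\calA$. Kernels, images and subobjects will always be taken in $\calA$.

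\section{Octahedral diagrams and unipotent automorphisms}
\label{sec_octa}

In this section we describe all fillings of a given frame, and deduce a criterion for the associativity axiom. The triangulated category $\calT$ is arbitrary.

\subsection{The fillings of a frame}

\begin{definition}
Let $X$ be an object of $\calT$ with subobjects $I,J$. An automorphism $\theta$ of $X$ is \emph{adapted} to $(I,J)$ if
\begin{equation}
\label{eqn_adapted}
\begin{aligned}
(\theta-1)(I\cap J)&=0, & (\theta-1)I&\subseteq J,\\
(\theta^{-1}-1)J&\subseteq I, & (\theta-1)X&\subseteq I+J.
\end{aligned}
\end{equation}
\end{definition}

Note that $\theta-1$ and $\theta^{-1}-1$ have the same kernel and the same image.

\begin{lemma}
\label{lem_fillings}
\begin{enumerate}
\item[(i)] Let $(i,k)$ be a filling of a frame, and put $I=\im i$ and $J=\im j$. The fillings of this frame are exactly the pairs $(\theta i,k\theta^{-1})$ with $\theta$ adapted to $(I,J)$.
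\item[(ii)] Every pair of subobjects $I,J$ of an object $X$ of $\calT$ arises in this way, with $B'=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $I=\ker k$ and $J=\ker\delta_2$. Therefore
\[
I\cap J=i(\ker\delta_1)=\im(ip),\qquad
I+J=k^{-1}(\im q)=\ker(\delta_3k).
\]
Two distinguished triangles with third morphism $Tp\circ\delta_3$ are related by an isomorphism $(1,\theta,1)$. So the pairs for which $\Delta_4$ is distinguished are the $(\theta i,k\theta^{-1})$ with $\theta$ any automorphism of $B'$. For such a pair the four equations (\ref{eqn_filling}) are equivalent, in order, to the four conditions (\ref{eqn_adapted}).

(ii) Choose $i:C'\to X$ and $j:C\to X$ in $\calT$ with images $I$ and $J$. Choose distinguished triangles $(c,j,\delta_2)$, $(i,k,w)$ and $(a,p,\delta_1)$, where $\delta_1=\delta_2i$. Then
\[
(i,k,w),\qquad(\delta_1,-Ta,-Tp),\qquad(\delta_2,-Tc,-Tj)
\]
is a frame on $i,\delta_2$. By the octahedral axiom it has a filling, which we write as $(-\delta_3,Tb)$. Put $q=kj$. The equations for this filling are $\delta_3k=Ta\circ\delta_2$, $w=Tp\circ\delta_3$, $ba=c$ and $jb=ip$. Its fourth triangle is $(-\delta_3,Tb,-Tq)$, so $(b,q,\delta_3)$ is distinguished. Thus $(i,k)$ fills a frame on $a,b$.
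\end{proof}

\begin{proposition}
\label{prop_adapted}
The set of classes in $K_1(\calT^\oplus)$ of automorphisms which are adapted to some pair of subobjects is $N_4(\calT)$.
\end{proposition}

\begin{proof}
Let $\theta$ be adapted to $(I,J)$, and let $\iota:M=I+J\to X$ be the inclusion. Since $\theta$ is the identity on $I\cap J$, there are endomorphisms $\nu_1,\nu_2$ of $M$ with
\[
\nu_1|_I=\theta-1,\quad \nu_1|_J=0,\qquad
\nu_2|_I=0,\quad \nu_2|_J=\theta^{-1}-1.
\]
As $\im\nu_1\subseteq J$ and $\im\nu_2\subseteq I$, we have $\nu_1^2=\nu_2^2=0$. Checking on $I$ and on $J$ gives $\theta(1+\nu_2)=1+\nu_1$ on $M$. Write $\theta-1=\iota\alpha$ with $\alpha:X\to M$, and put $\beta=\iota(1+\nu_2)$. Then $\alpha\beta=\nu_1-\nu_2$. Consider the polynomials
\[
U(t)=1+t\beta(1-t\nu_2)\alpha,\qquad V(t)=1-t\beta(1-t\nu_1)\alpha
\]
over $\End(X)$. From $t\alpha\beta=(1+t\nu_1)-(1+t\nu_2)$ we get
\[
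(1-t\nu_2)\,t\alpha\beta\,(1-t\nu_1)=(1-t\nu_2)-(1-t\nu_1),
\]
and hence $UV=1$. Since $U$ is invertible as a power series, $V$ is its inverse. Moreover $U(1)=1+\iota\alpha=\theta$. Lemma \ref{lem_higman} gives $\cl{\theta}\in N_4(\calT)$.

Conversely let $x\in\End(X)$ satisfy $x^4=0$. On $X\oplus X$ consider
\[
\theta=\mat{1+x}{1+x}{-x^2}{1-x^2},\qquad
\theta^{-1}=\mat{1-x}{-1}{x^2-x^3}{1}.
\]
Subtracting the first column of $\theta$ from the second shows that $\cl{\theta}=\cl{1+x}$. Let $I=X\oplus x^3X$, and let $J$ be the image of $z\mapsto(xz,-x^2z)$. We check (\ref{eqn_adapted}) using elements. The subobject $I+J=X\oplus x^2X$ contains the image of $\theta-1$. Next,
\begin{gather*}
(\theta-1)(z,0)=(xz,-x^2z)\in J,\qquad
(\theta-1)(0,x^3z)=(x^3z,-x^4z)\in J,\\
(\theta^{-1}-1)(xz,-x^2z)=(0,x^3z)\in I.
\end{gather*}
If $(xz,-x^2z)\in I$ then $x^2z\in x^3X$, so $x^3z=0$. By the last formula $\theta^{-1}-1$ therefore vanishes on $I\cap J$.
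\end{proof}

\subsection{A criterion for associativity}

\begin{theorem}
\label{thm_criterion}
Let $f=(f_1,f_2)$ satisfy the naturality and commutativity axioms. Then $f$ is a determinant functor if and only if $f_1$ is $4$-trivial and every pair of composable morphisms has at least one octahedral diagram satisfying (\ref{eqn_assoc}).
\end{theorem}

\begin{proof}
By naturality for split triangles, $f_1$ induces a homomorphism $K_1(\calT^\oplus)\to\pi_1(\calP)$. Any two frames on $a,b$ are isomorphic, and transporting a filling along an isomorphism of frames preserves (\ref{eqn_assoc}). So under either hypothesis every frame has a filling $(i,k)$ satisfying (\ref{eqn_assoc}). Replacing it by $(\theta i,k\theta^{-1})$ replaces $[\Delta_4]$ by $[\Delta_4]\circ[\theta]^{-1}$. By Lemma \ref{lem_fillings}, associativity therefore holds for all octahedral diagrams if and only if $[\theta]=\id$ for all adapted $\theta$. Now apply Proposition \ref{prop_adapted}.
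\end{proof}

\section{Determinant functors on triangulated categories with a model}
\label{sec_model}

We now compare determinant functors on a Waldhausen category with those on its homotopy category, and work out the case of rings.

\subsection{Statement of result}

By a \emph{model} we mean a Waldhausen category $\calW$ with the following properties. Every morphism factors as a cofibration followed by a weak equivalence, the weak equivalences are exactly the morphisms which become invertible in the homotopy category $\calT$, and suspension is an autoequivalence of $\calT$. Then $\calT$ is triangulated \cite[Theorem A.12]{Sch}. We use three standard facts, for which see \cite[Appendix A]{Sch} and \cite{Ci}.
\begin{enumerate}
\item[(W1)] A functor from the weak equivalences of $\calW$ to a groupoid factors uniquely through $\calT_\iso$.
\item[(W2)] A cofibre sequence $\Delta$ extends, functorially in $\Delta$, to a distinguished triangle $\widehat\Delta$. Every distinguished triangle is isomorphic to some $\widehat\Delta$.
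\item[(W3)] Every pair of composable morphisms in $\calT$ is isomorphic to a pair of cofibrations. Every isomorphism between two cofibrations in the arrow category of $\calT$ is induced by a zigzag of weak equivalences of cofibre sequences.
\end{enumerate}
Fact (W1) follows from the calculus of fractions, because the two ends of a cylinder have a common retraction. The second part of (W3) comes from the fullness of the functor from the homotopy category of arrows of $\calW$ to the arrow category of $\calT$.

By (W2), two composable cofibrations give an octahedral diagram, so there is a restriction functor $\det(\calT,\calP)\to\det(\calW,\calP)$. By (W1), a determinant functor $d$ on $\calW$ induces a functor $d_1$ on $\calT_\iso$, and we call $d$ \emph{$e$-trivial} if this functor is. For the universal $d$ we get a homomorphism $K_1(\calT^\oplus)\to K_1(\calW)$. Let $\Nb_e(\calW)$ be the image of $N_e(\calT)$.

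\begin{theorem}
\label{thm_model}
Let $\calW$ be a model with homotopy category $\calT$. For every Picard category $\calP$ the functor $\det(\calT,\calP)\to\det(\calW,\calP)$ is fully faithful, and its image consists of the $4$-trivial determinant functors. Consequently
\[
K_0(\calT)\cong K_0(\calW),\qquad K_1(\calT)\cong K_1(\calW)/\Nb_4(\calW).
\]
\end{theorem}

For an exact category $\calE$, the category $\Cb(\calE)$ of bounded complexes is a model of $\Db(\calE)$. The restriction $\det(\Cb(\calE),\calP)\to\det(\calE,\calP)$ is an equivalence by \cite[Theorem 2.3]{Kn}, or by the Gillet--Waldhausen theorem as explained in \cite{MTW}. We write $\Nb_e(\calE)$ for the subgroup $\Nb_e(\Cb(\calE))$ of $K_1(\calE)$.

\begin{corollary}
\label{cor_exact}
For every exact category $\calE$ the functor $\det(\Db(\calE),\calP)\to\det(\calE,\calP)$ is fully faithful. Its essential image consists of the determinant functors whose extension to $\Cb(\calE)$ is $4$-trivial, and $K_1(\Db(\calE))\cong K_1(\calE)/\Nb_4(\calE)$.
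\end{corollary}

In an abelian category a unipotent automorphism $\theta$ has trivial determinant, since it acts trivially on the quotients of the filtration by the kernels of $(\theta-1)^n$. The determinant of an automorphism of a complex can then be computed on cohomology. So for abelian $\calE$ the condition in the corollary is always satisfied.

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem \ref{thm_model}]
Weak equivalences generate the groupoid $\calT_\iso$, and every distinguished triangle is isomorphic to some $\widehat\Delta$. Hence the restriction is fully faithful. By Theorem \ref{thm_criterion} its image consists of $4$-trivial functors.

Let $d=(d_1,d_2)$ be $4$-trivial. We claim that $d_2$ is natural for every isomorphism of triangles $(\alpha,\beta,\gamma):\widehat\Delta\to\widehat{\Delta'}$. By (W3) there is an isomorphism $(\alpha,\beta,\gamma_0)$ which comes from a zigzag of weak equivalences, and $d_2$ is natural for that one. Write $\widehat\Delta=(u,v,w)$ and $m=\gamma_0^{-1}\gamma-1$. Then $wm=0$, so $m$ factors through $v$. Also $mv=0$, so $m^2=0$. Thus $d_1(\gamma)=d_1(\gamma_0)$, which proves the claim.

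It follows that $d_2$ extends uniquely to all distinguished triangles so that naturality holds. Commutativity is inherited from $\calW$. By (W3) and the associativity of $d$, each pair of composable morphisms has an octahedral diagram satisfying (\ref{eqn_assoc}). By Theorem \ref{thm_criterion} the extension is a determinant functor.

The first assertion now shows that $\calV(\calW)/\Nb_4(\calW)$ is the target of a universal determinant functor on $\calT$. This gives the $K$-groups.
\end{proof}

\subsection{The relation to Neeman's $K_1$}

An octahedral diagram is \emph{special} if the two triangles
\begin{gather}
\label{eqn_mv}
\Delta_0: B\xrightarrow{\binom{b}{-p}}C\oplus C'\xrightarrow{(j,\,i)}B'\xrightarrow{\delta_3k}TB,\\
\label{eqn_mv2}
B'\xrightarrow{\binom{\delta_2}{-k}}TA\oplus A'\xrightarrow{(Ta,\,\delta_3)}TB\xrightarrow{T(ip)}TB'
\end{gather}
are distinguished. A \emph{special determinant functor} is required to satisfy (\ref{eqn_assoc}) only for special diagrams. It is shown in \cite{MTW} that the universal one computes Neeman's groups $K_0({}^d\calT)$ and $K_1({}^d\calT)$. As recalled there, two composable cofibrations of complexes give a special diagram.

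\begin{theorem}
\label{thm_special}
For every exact category $\calE$ we have $K_1({}^d\Db(\calE))\cong K_1(\calE)/\Nb_3(\calE)$.
\end{theorem}

\begin{proof}
By (W3) every frame has a special filling. The proof of Theorem \ref{thm_model} therefore applies once we know two things: special fillings of one frame differ by products of $3$-unipotent automorphisms, and every $3$-unipotent automorphism relates two special fillings.

Let $(i,k)$ and $(\theta i,k\theta^{-1})$ be special. Their triangles (\ref{eqn_mv}) have the same first and third morphisms. So there is an automorphism $\theta_1$ with $\theta_1j=j$, $\theta_1i=\theta i$ and $\delta_3k\theta_1=\delta_3k$. It acts trivially on the quotients of $0\subseteq J\subseteq I+J\subseteq B'$. The automorphism $\theta_2=\theta^{-1}\theta_1$ satisfies $\theta_2i=i$, $k\theta_2j=kj$ and $\delta_3k\theta_2=\delta_3k$. It acts trivially on the quotients of $0\subseteq I\subseteq I+J\subseteq B'$. Thus both are $3$-unipotent, and $\theta=\theta_1\theta_2^{-1}$.

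Conversely let $\theta=1+m$ with $m^3=0$. By Lemma \ref{lem_fillings}(ii) there is an octahedral diagram with $J=\ker m$ and $I=\ker m^2$. As $J\subseteq I$, adapted automorphisms preserve $I$, so all fillings of this frame give the same $I$. Choose a special filling $(i,k)$. The automorphism $\theta$ is adapted, and $\theta j=j$ and $k\theta=k$. So $(\theta i,k)$ is a filling. Its triangle (\ref{eqn_mv}) is isomorphic to that of $(i,k)$, and its triangle (\ref{eqn_mv2}) is unchanged. Hence it is special.
\end{proof}

\subsection{Perfect complexes}

The groups $\Nb_e$ involve endomorphisms of complexes which are nilpotent only up to homotopy. For split exact categories they can be bounded without reference to complexes.

\begin{proposition}
\label{prop_strict}
For every additive category $\calB$ we have $N_e(\calB)\subseteq\Nb_e(\calB^\oplus)\subseteq N_{4e}(\calB)$.
\end{proposition}

\begin{proof}
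The first inclusion is clear. For the second, let $m$ be an endomorphism of a bounded complex $(X,d)$ with $m^e=dh+hd$. Only finitely many objects are involved, and $K_1$ and $N_{4e}$ are unchanged by idempotent completion. So we may assume that $\calB$ is the category of finitely generated projective modules over a ring $R$.

Over $R[z]$ put $\phi=z-m$ and $\psi=\sum_{n=0}^{e-1}z^nm^{e-1-n}$. Let $C$ be the cone of $\phi$, with differential $D$, and define $H$ and $E$ by
\[
D=\mat{d}{\phi}{0}{-d},\qquad H=\mat{h}{0}{\psi}{-h},\qquad
E=\mat{0}{mh-hm}{0}{0}.
\]
Then $DH+HD=z^e+E$. Hence $E$ commutes with $D$, and as $E^2=0$ the map $\sigma=H(z^e-E)$ satisfies $D\sigma+\sigma D=z^{2e}$. It follows that $\sigma^2$ commutes with $D$. So $\rho=\sigma D\sigma$ satisfies $\rho^2=0$ and $D\rho+\rho D=z^{4e}$, whence $(D+\rho)^2=z^{4e}$. The odd and even parts of $C$ are both equal to $\bigoplus_nX^n[z]$. Thus $U=D+\rho:C^{\mathrm{od}}\to C^{\mathrm{ev}}$ is an endomorphism of a projective $R[z]$-module which is invertible over $R[z,z^{-1}]$, and whose cokernel $Q$ is killed by $z^{4e}$.

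We use the fundamental theorem for $K_1$ in the following form \cite[Chap.\ III, \S 3]{We}. There is a decomposition
\[
K_1(R[z,z^{-1}])=K_1(R[z])\oplus K_0(R)\oplus\ker\big(K_1(R[z^{-1}])\to K_1(R)\big),
\]
where the last map sends $z^{-1}$ to $0$, and $K_0(R)$ is embedded by the classes of multiplication by $z$. For $U$ as above, $Q$ is finitely generated projective over $R$, and the third component of $\cl{U}$ is $\cl{1-z^{-1}\nu}$, where $\nu$ is the action of $z$ on $Q$.

Over $R[z,z^{-1}]$ the map $z^{-4e}\rho$ contracts $C$. By the usual formula for Whitehead torsion, the class of $\phi$ is $\pm\cl{D+z^{-4e}\rho:C^{\mathrm{od}}\to C^{\mathrm{ev}}}$, up to a class from $K_1(R)$ depending on sign conventions. Rescaling the terms of $C$ by powers of $z$ turns this map into $U$. On the other hand $\phi=z(1-z^{-1}m)$. Comparing third components shows that $1-z^{-1}m$ has class $\pm\cl{1-z^{-1}\nu}$. Now set $z=1$ and use $\nu^{4e}=0$.
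\end{proof}

\begin{corollary}
\label{cor_rings}
\begin{enumerate}
\item[(i)] For any ring $R$, the kernel of $K_1(R)\to K_1(\Dp(R))$ contains the classes of all $4$-unipotent matrices and consists of classes of $16$-unipotent matrices. It is zero if $K_1(R)=K_1(R[t])$.
\item[(ii)] Let $R$ be a commutative local ring. Then $K_1(\Dp(R))$ is isomorphic to $R^\times/\mu_4(R)$ if $2R=0$, and to $R^\times/\mu_5(R)$ if $5R=0$.
\item[(iii)] For a discrete valuation ring $\calO$ with uniformizer $\pi$ there are surjections
\[
(\calO/\pi^{\lceil n/4\rceil})^\times\to K_1(\Dp(\calO/\pi^n))\to(\calO/\pi^{\lceil n/16\rceil})^\times.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Combine Corollary \ref{cor_exact} and Proposition \ref{prop_strict}. For the last assertion, evaluate $1+t\nu$ at $t=0$ and $t=1$, where $\nu$ is a nilpotent matrix.

(ii) Here $K_1(R)=R^\times$. A $4$-unipotent automorphism satisfies $\theta^4=1$ in characteristic $2$ and $\theta^5=1$ in characteristic $5$. So the kernel lies in $\mu_4(R)$, respectively $\mu_5(R)$. In characteristic $2$ every element of $\mu_4(R)$ is $4$-unipotent. In characteristic $5$ let $u\in\mu_5(R)$ and $x=(u-1)/(u+1)$, so that $x^5=0$. The endomorphism $m=(x,-x)$ of the complex $R\xrightarrow{x^4}R$ in degrees $0,1$ has null-homotopic fourth power, and $1+m$ has determinant $(1+x)/(1-x)=u$.

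(iii) The first surjection follows from (i). If $\nu$ is a matrix over $\calO$ with $\nu^{16}\equiv0\pmod{\pi^n}$, then its eigenvalues have valuation at least $n/16$. Hence $\det(1+\nu)\equiv1\pmod{\pi^{\lceil n/16\rceil}}$, which gives the second.
\end{proof}

Part (iii) shows that, in every characteristic, determinant functors on triangulated categories can be non-trivial on unipotent automorphisms.

\begin{corollary}
The number $4$ in Theorem \ref{thm_model} and Corollary \ref{cor_exact} cannot be replaced by any other. For $R=\FF_3[x]/(x^4)$ we have
\[
K_1(\Dp(R))\cong\ZZ/2,\qquad K_1({}^d\Dp(R))\cong\ZZ/6.
\]
\end{corollary}

\begin{proof}
For this ring $\Nb_3$ is killed by $3$ and contains $\mu_3(R)=1+x^2R$, so it equals $1+x^2R$. The group $\Nb_4$ is killed by $9$ and contains $1+xR$, so it equals $1+xR$. This gives the two groups, and shows that $3$-triviality is not sufficient. Over $\FF_2[x]/(x^5)$ the $5$-unipotent unit $1+x$ has order $8$. By Corollary \ref{cor_rings}(ii) it survives in $K_1(\Dp)$, so $5$-triviality is not necessary.
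\end{proof}

\section{Universal determinant functors and the Freyd envelope}
\label{sec_general}

In this section $\calT$ is an arbitrary small triangulated category and $\calA$ is its Freyd envelope.

\subsection{Statement of result}

To every $4$-trivial determinant functor $g:\calT^\oplus\to\calP$ we will attach a determinant functor $\partial g:\calA\to\calP$, functorially in $g$ and $\calP$, such that
\[
\partial g(\coker v)\cong g(X)\otimes g(Y)^{-1}\otimes g(Z)
\]
for every distinguished triangle $X\to Y\xrightarrow{v}Z\to TX$. A \emph{trivialization} of $\partial g$ is an isomorphism to $\partial g$ from the constant determinant functor whose value is a unit of $\calP$.

\begin{theorem}
\label{thm_general}
For every Picard category $\calP$, the category $\det(\calT,\calP)$ is naturally equivalent to the category of pairs $(g,\tau)$, where $g:\calT^\oplus\to\calP$ is a $4$-trivial determinant functor and $\tau$ is a trivialization of $\partial g$.
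\end{theorem}

The universal $4$-trivial $g$ takes values in $\calV'=\calV(\calT^\oplus)/N_4(\calT)$. For this $g$, the functor $\partial g$ corresponds to a monoidal functor $\partial:\calV(\calA)\to\calV'$.

\begin{corollary}
\label{cor_sequence}
The cokernel of $\partial$ is the target of a universal determinant functor on $\calT$, and there is an exact sequence
\[
K_1(\calA)\xrightarrow{\partial}K_1(\calT^\oplus)/N_4(\calT)\to K_1(\calT)\to
K_0(\calA)\xrightarrow{\partial}K_0(\calT^\oplus)\to K_0(\calT)\to0.
\]
\end{corollary}

\begin{proof}
We recall the cokernel from \cite{Vi}. It has the objects of $\calV'$, and a morphism $x\to y$ is an isomorphism class of pairs $(n,\,x\to y\otimes\partial n)$ with $n$ in $\calV(\calA)$. Monoidal functors from it to $\calP$ are equivalent to monoidal functors $G:\calV'\to\calP$ together with a trivialization of $G\circ\partial$. These are equivalent to the pairs $(g,\tau)$ of the theorem. The exact sequence can be read off from the description of the morphisms.
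\end{proof}

We construct $\partial g$ in \S\ref{subsec_boundary} and prove the theorem in \S\ref{subsec_completion}.

\subsection{The determinant functor on the Freyd envelope}
\label{subsec_boundary}

Fix a $4$-trivial $g$. Let $\calC$ be the exact category of complexes $c=(X\xrightarrow{u}Y\xrightarrow{v}Z)$ in $\calT$, with the termwise split sequences. Put $K(c)=\ker u$ and $M(c)=\coker v$. Determinant functors can be multiplied and inverted pointwise. So there is a determinant functor $L$ on $\calC$ together with an isomorphism of determinant functors
\[
g(Y)\otimes L(c)\cong g(X)\otimes g(Z).
\]
Trivializations of the object $L(c)$ correspond to isomorphisms $g(Y)\to g(X)\otimes g(Z)$.

A distinguished triangle $\Delta$ has an underlying complex $c(\Delta)$, and we write $K(\Delta)$, $M(\Delta)$ and $L(\Delta)$ for the values on it. The third morphism of $\Delta$ induces an isomorphism $\kappa_\Delta:M(\Delta)\to TK(\Delta)$, which is natural for morphisms of triangles. If $S$ is split then $M(S)=0$, and $g_2(S)$ trivializes $L(S)$, compatibly with isomorphisms and direct sums. We use this to identify $L(\Delta\oplus S)$ with $L(\Delta)$.

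\begin{lemma}
\label{lem_rigid}
Let $\alpha$ be an automorphism of $c(\Delta)$ such that $M(\alpha)=\id$ and $K(\alpha)$ is $3$-unipotent. Then $L(\alpha)=\id$.
\end{lemma}

\begin{proof}
Since $Z$ is projective, $\alpha_Z=1+vs$ for some $s:Z\to Y$. The triple $(1,1+sv,1+vs)$ is an automorphism of $c(\Delta)$ on which $K$, $M$ and $L$ are trivial. Composing with its inverse we may assume that $\alpha_Z=1$. Then $\alpha_Y=1+us'$ for some $s':Y\to X$. Using $(1+s'u,1+us',1)$ in the same way we may assume that $\alpha=(1+m,1,1)$. Now $um=0$, so $m$ maps $X$ into $K(\Delta)$, on which $m^3$ vanishes. Hence $m^4=0$ and $g(1+m)=\id$.
\end{proof}

\begin{lemma}
\label{lem_transport}
Let $\Delta,\Gamma$ be distinguished triangles and $\varphi:M(\Delta)\to M(\Gamma)$ an isomorphism.
\begin{enumerate}
\item[(i)] The map $\varphi$ is induced by an isomorphism of triangles $\alpha:\Delta\oplus S\to\Gamma\oplus S'$ with $S,S'$ split. The resulting isomorphism $L(\varphi):L(\Delta)\to L(\Gamma)$ depends only on $\varphi$ and is compatible with composition.
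\item[(ii)] If an isomorphism of complexes $\beta:c(\Delta)\to c(\Gamma)$ induces $\varphi$, and $K(\beta)^{-1}K(\alpha)$ is $3$-unipotent, then $L(\beta)=L(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:Z\to TX$ and $w':Z'\to TX'$ be the third morphisms of $\Delta$ and $\Gamma$, and identify their images by $\varphi$. Apply Schanuel's lemma to the epimorphisms from $Z$ and $Z'$ onto this image, and its dual to the monomorphisms into $TX$ and $TX'$. This gives an isomorphism between the arrows $w\oplus(0:Z'\to TX')$ and $w'\oplus(0:Z\to TX)$. It extends to an isomorphism of triangles $\alpha$. Note that $TK(\alpha)=\kappa_\Gamma\varphi\kappa_\Delta^{-1}$ depends only on $\varphi$.

Now let $\beta:c(\Delta\oplus R)\to c(\Gamma\oplus R')$, with $R,R'$ split, be any isomorphism of complexes which induces $\varphi$ and for which $K(\beta)^{-1}K(\alpha)$ is $3$-unipotent. It suffices to show that $\alpha$ and $\beta$ induce the same map $L(\Delta)\to L(\Gamma)$. After adding identities of split triangles we may assume that $S'=R'$. Then $\Delta\oplus S$ and $\Delta\oplus R$ have isomorphic terms, so the split triangles $S(X,Z)\oplus S$ and $S(X,Z)\oplus R$ are isomorphic. After adding the identity of $S(X,Z)$ we may therefore assume that $S=R$ too. Lemma \ref{lem_rigid} now applies to $\beta^{-1}\alpha$.
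\end{proof}

An \emph{extension} is a termwise split exact sequence $\Delta'\to\Delta\to\Delta''$ of morphisms of distinguished triangles. It gives a short exact sequence of acyclic complexes in $\calA$, so $M$ and $K$ send it to short exact sequences. After a choice of splittings, the morphisms of $\Delta$ have the form
\begin{equation}
\label{eqn_matrices}
u=\mat{u'}{r}{0}{u''},\qquad v=\mat{v'}{s}{0}{v''},\qquad w=\mat{w'}{t}{0}{w''}.
\end{equation}

\begin{lemma}
\label{lem_extension}
Every short exact sequence $c(\Delta')\to c\to c(\Delta'')$ in $\calC$ underlies an extension $\Delta'\to\Delta\to\Delta''$.
\end{lemma}

\begin{proof}
Write the differentials $u,v$ of $c$ as in (\ref{eqn_matrices}), so that $v'r+su''=0$. Then $(r,s)$ is a commutative square from the distinguished triangle $(-u'',-v'',w'')$ to the distinguished triangle $(v',w',-Tu')$. By \cite[Theorem 1.8]{Ne1} any such square can be completed to a morphism of triangles $(r,s,t)$ with distinguished mapping cone. After changing the sign on $TX''$, this mapping cone is $(v,w,-Tu)$ with $w$ as in (\ref{eqn_matrices}). Hence $(u,v,w)$ is distinguished.
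\end{proof}

For each object $M$ of $\calA$ choose a distinguished triangle $\Delta$ with an isomorphism $M(\Delta)\cong M$, and put $\partial g(M)=L(\Delta)$. By Lemma \ref{lem_transport}(i) this is a functor on $\calA_\iso$, and it is independent of the choices up to canonical isomorphism. By the horseshoe lemma and Lemma \ref{lem_extension}, every short exact sequence in $\calA$ comes from an extension with prescribed outer triangles. Applying $L$ to this extension gives an isomorphism
\begin{equation}
\label{eqn_additivity}
\partial g(M)\to\partial g(M')\otimes\partial g(M'').
\end{equation}

\begin{proposition}
The isomorphisms (\ref{eqn_additivity}) are well defined and make $\partial g$ a determinant functor on $\calA$.
\end{proposition}

\begin{proof}
We prove independence of choices and naturality together. Take two extensions and an isomorphism $(\varphi',\varphi,\varphi'')$ between their short exact sequences in $\calA$. Adding a split triangle to the middle term and to one outer term of an extension does not change (\ref{eqn_additivity}). So we may assume that $\varphi'$ and $\varphi''$ are induced by isomorphisms of triangles $\alpha'$ and $\alpha''$. By the comparison theorem for resolutions of short exact sequences \cite[Chap.\ V, \S 2]{CE}, there is a morphism $(\alpha',\beta,\alpha'')$ of short exact sequences in $\calC$ with $M(\beta)=\varphi$. It is an isomorphism. Let $\alpha$ be as in Lemma \ref{lem_transport}(i) for $\varphi$. Both $K(\beta)$ and $K(\alpha)$ induce $K(\alpha')$ on the subobject and $K(\alpha'')$ on the quotient, so $K(\beta)^{-1}K(\alpha)$ is $2$-unipotent. Hence $L(\beta)=L(\varphi)$, and the claim follows from the naturality of $L$.

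For commutativity use the extension $\Delta'\to\Delta'\oplus\Delta''\to\Delta''$.

For associativity take a filtration $M_1\subseteq M_2\subseteq M_3$, and triangles $\Gamma_1,\Gamma_2,\Gamma_3$ representing its three quotients. Choose extensions $\Gamma_1\to\Gamma_{12}\to\Gamma_2$ and $\Gamma_{12}\to\Gamma\to\Gamma_3$ representing $M_2$ and $M_3$. Lemma \ref{lem_extension} gives an extension $\Gamma_2\to\Gamma_{23}\to\Gamma_3$ with $c(\Gamma_{23})=c(\Gamma)/c(\Gamma_1)$, and then an extension $\Gamma_1\to\widetilde\Gamma\to\Gamma_{23}$ with $c(\widetilde\Gamma)=c(\Gamma)$. The isomorphisms $\kappa_\Gamma$ and $\kappa_{\widetilde\Gamma}$ respect the three step filtrations, and both induce the $\kappa_{\Gamma_n}$ on the quotients. So they differ by a $3$-unipotent automorphism. By Lemma \ref{lem_transport}(ii) with $\beta=\id$, the canonical isomorphism $L(\Gamma)\to L(\widetilde\Gamma)$ is the identity. Associativity of $\partial g$ is therefore the associativity of $L$ for the filtration $c(\Gamma_1)\subseteq c(\Gamma_{12})\subseteq c(\Gamma)$.
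\end{proof}

Each step of this construction is compatible with morphisms $g\to g'$ and with monoidal functors $\calP\to\calP'$.

\subsection{Completion of the proof}
\label{subsec_completion}

By the construction of $\partial g$, a trivialization of $\partial g$ is the same as a family of isomorphisms $[\Delta]:g(Y)\to g(X)\otimes g(Z)$, one for each distinguished triangle, such that
\begin{enumerate}
\item[(a)] $[\Delta]$ is natural for isomorphisms of triangles,
\item[(b)] $[S]=g_2(S)$ for split $S$,
\item[(c)] $[\Delta]=[\Delta']\otimes[\Delta'']$ for every extension, where sources and targets are identified by applying $g_2$ termwise.
\end{enumerate}
Here (b) holds for a trivialization because (c) forces it for the zero triangle, and $M(S)=0$. A morphism of pairs $(g,\tau)$ is a morphism $g\to g'$ compatible with all $[\Delta]$. Theorem \ref{thm_general} therefore follows from the next two lemmas.

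\begin{lemma}
Let $f$ be a determinant functor on $\calT$, and let $g$ be its restriction to split triangles. Then $g$ is a $4$-trivial determinant functor on $\calT^\oplus$, and (a), (b) and (c) hold.
\end{lemma}

\begin{proof}
Split filtrations give octahedral diagrams, so $g$ is a determinant functor. It is $4$-trivial by Theorem \ref{thm_criterion}. Only (c) needs proof.

Let $\Gamma:X\to Y\to Z\to TX$ be distinguished and let $W$ be any object. The morphisms $W\to W\oplus X\to W\oplus Y$ have an octahedral diagram with $\Delta_1$ and $\Delta_2$ split, $\Delta_3=S(W,0)\oplus\Gamma$ and $\Delta_4=\Gamma$. Hence
\begin{equation}
\label{eqn_trivial_summand}
[S(W,0)\oplus\Gamma]=\id_{[W]}\otimes[\Gamma].
\end{equation}

Now take an extension as in (\ref{eqn_matrices}), and factor $u=ba$ through $B=Y'\oplus X''$, where
\[
a=\mat{u'}{r}{0}{1},\qquad b=\mat{1}{0}{0}{u''}.
\]
Let $\Delta_2=\Delta$ and $\Delta_3=S(Y',0)\oplus\Delta''$. Let $\Delta_1$ have $p=(v',-v'r)$ and $\delta_1=\binom{w'}{0}$. It is isomorphic to $\Delta'\oplus S(X'',0)$ by a unitriangular automorphism of $B$. The relations
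\[
v'r+su''=0,\qquad Tu'\circ t+Tr\circ w''=0,\qquad Tu''\circ w''=0
\]
show that the inclusion $Z'\to Z$ and the projection $Z\to Z''$ satisfy (\ref{eqn_filling}), and that $Tp\circ\delta_3=0$. So they form a filling with $\Delta_4$ split. By (\ref{eqn_trivial_summand}) we have $[\Delta_3]=\id\otimes[\Delta'']$ and $[\Delta_1]=[\Delta']\otimes\id$, up to the order of the factors. Thus (\ref{eqn_assoc}) for this diagram is (c).
\end{proof}

\begin{lemma}
If $g$ is $4$-trivial, then every family satisfying (a), (b) and (c) is a determinant functor on $\calT$.
\end{lemma}

\begin{proof}
Naturality and commutativity follow from (a) and (b). By \cite[Prop.\ 1.4.6]{Ne2} every frame has a filling for which the triangle $\Delta_0$ of (\ref{eqn_mv}) is distinguished. By Theorem \ref{thm_criterion} it suffices to prove (\ref{eqn_assoc}) for such a filling.

There is an extension $\Delta_1\to\Delta_2\oplus S(B,C')\to\Delta_0$. On the three terms its two morphisms are, in element notation,
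\begin{align*}
x&\mapsto(x,ax), & (x,y)&\mapsto ax-y,\\
y&\mapsto(by,y,py), & (z,y,z')&\mapsto(z-by,\;py-z'),\\
z'&\mapsto(iz',z'), & (y',z')&\mapsto y'-iz'.
\end{align*}
Here $x,y,z,x',y',z'$ lie in $A,B,C,A',B',C'$ respectively. There is also an extension $\Delta_0\to\Delta_3\oplus S(C',B')\to\Delta_4$, given by
\begin{align*}
y&\mapsto(y,-py), & (y,z')&\mapsto py+z',\\
(z,z')&\mapsto(z,z',jz+iz'), & (z,z',y')&\mapsto jz+iz'-y',\\
y'&\mapsto(ky',y'), & (x',y')&\mapsto x'-ky'.
\end{align*}
These are morphisms of triangles by (\ref{eqn_filling}). Up to unitriangular automorphisms, the six termwise sequences are the standard direct sum sequences, except for a factor $-1$ on $B$ and on $C'$ in the first extension, and on $B'$ in the second. Write $\varepsilon_X=\varepsilon([X])$. Then (b) and (c) give
\begin{align*}
[\Delta_2]\otimes\id_{[B]}\otimes\id_{[C']}&=\varepsilon_B\,\varepsilon_{C'}\cdot[\Delta_1]\otimes[\Delta_0],\\
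[\Delta_3]\otimes\id_{[C']}\otimes\id_{[B']}&=\varepsilon_{B'}\cdot[\Delta_0]\otimes[\Delta_4],
\end{align*}
where tensor factors with the same name are matched.

For morphisms $\phi:\xi\to\eta\otimes\zeta$ and $\psi:\zeta\to\zeta'$ in $\calP$, the morphisms $\phi\otimes\psi$ and $((\id\otimes\psi)\circ\phi)\otimes\id_\zeta$ differ, after reordering the target, by the exchange of two copies of $\zeta$, that is by $\varepsilon(\zeta)$. Apply this with $\phi=[\Delta_0]$, taking $\zeta=[B]$ in the first equation and $\zeta=[B']$ in the second. After cancelling $\id_\zeta$ we obtain
\begin{align*}
[\Delta_2]\otimes\id_{[C']}&=\varepsilon_{C'}\cdot([\Delta_1]\otimes\id)\circ[\Delta_0],\\
[\Delta_3]\otimes\id_{[C']}&=(\id\otimes[\Delta_4])\circ[\Delta_0].
\end{align*}
Compose the first equation with $[\Delta_4]$ and the second with $[\Delta_1]$. Apart from the factor $\varepsilon_{C'}$, both right hand sides become
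\[
([\Delta_1]\otimes[\Delta_4])\circ[\Delta_0]:[C]\otimes[C']\to[A]\otimes[C']\otimes[C']\otimes[A'].
\]
On the left hand sides, $\id_{[C']}$ lands in the first copy of $[C']$ in the first equation and in the second copy in the second. Exchanging the two copies cancels $\varepsilon_{C'}$. What remains is (\ref{eqn_assoc}) tensored with $\id_{[C']}$.
\end{proof}

\section{Determinant functors on triangulated categories with weight structure}
\label{sec_weight}

Finally we apply Corollary \ref{cor_sequence} to the hearts of weight structures. No model is assumed.

\subsection{Statement of result}

Let $\calT$ be a small triangulated category with a bounded weight structure in the sense of Bondarko \cite{Bo1}, and let $\calH$ be its heart with the split exact structure. We index weights so that $T$ raises them by one. Thus there are no non-zero morphisms from weights $<n$ to weights $\geq n$, and each object $Z$ lies in distinguished triangles $w_{<n}Z\to Z\to w_{\geq n}Z\to Tw_{<n}Z$.

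\begin{theorem}
\label{thm_weight}
Let $N\subseteq K_1(\calH)$ be the preimage of $N_4(\calT)$ under $K_1(\calH)\to K_1(\calT^\oplus)$. Then $K_1(\calT)\cong K_1(\calH)/N$, and
\[
N_4(\calH)\subseteq N\subseteq N_{32}(\calH).
\]
The restriction $\det(\calT,\calP)\to\det(\calH,\calP)$ is fully faithful, and its essential image consists of the determinant functors which vanish on $N$.
\end{theorem}

For example, the restriction is an equivalence if $\calH$ is the category of finitely generated projective modules over a ring $R$ with $K_1(R)=K_1(R[t])$.

We need three results of Bondarko.
\begin{enumerate}
\item[(B1)] The map $K_0(\calH)\to K_0(\calT)$ is bijective; see \cite[\S 5.3]{Bo1} and \cite{CLZZ}.
\item[(B2)] The formula $G_n(Z)=\im(w_{\geq n}Z\to w_{\geq n+1}Z)$ defines a cohomological functor $\calT\to\calA$, independent of choices, with a natural transformation $Z\to G_n(Z)$. It is a virtual t-truncation of the inclusion $\calT\to\calA$; see \cite[\S 2.3]{Bo2}.
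\item[(B3)] There is an additive functor, the weight complex, from $\calT$ to the quotient of the homotopy category of bounded complexes over $\calH$ by an ideal of square zero. On $\calH$ it is the embedding in degree $0$; see \cite[\S 3]{Bo1}.
\end{enumerate}

\subsection{Proof of the theorem}

For $i=0,1$ let $\iota:K_i(\calT^\oplus)\to K_i(\calA)$ be induced by the inclusion. It vanishes on $N_4(\calT)$ because $\calA$ is abelian.

\begin{lemma}
\label{lem_lambda}
For $i=0,1$ there is an endomorphism $\lambda$ of $K_i(\calA)$ such that $\lambda\iota\partial=\id$ and $\lambda\iota$ vanishes on the image of $K_i(\calH)$.
\end{lemma}

\begin{proof}
Let $\chi$ be the universal determinant functor on $\calA$ and $g$ its restriction to $\calT^\oplus$. For a distinguished triangle $\Delta$ with $M=M(\Delta)$, the exact sequence
\[
0\to T^{-1}M\to X\to Y\to Z\to M\to0
\]
gives an isomorphism $L(\Delta)\cong\chi(M)\otimes\chi(T^{-1}M)$. It is compatible with isomorphisms of triangles, with split triangles and with extensions. Hence $\iota\partial=1+T^{-1}$.

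Extend the functors in (B2) to exact functors $G_n:\calA\to\calA$. Then $G_nT\cong TG_{n-1}$. By boundedness, each object $M$ has $G_nM=0$ for $n\gg0$, and $M\to G_nM$ is an isomorphism for $n\ll0$. Since $K_i$ commutes with filtered unions of exact categories, the sum
\[
\lambda=\sum_{n\geq0}(-T)^{-n}G_n+\sum_{n<0}(-T)^{-n}(G_n-1)
\]
is finite on each element of $K_i(\calA)$. Shifting the index gives $\lambda T=-\lambda+T$, that is $\lambda(1+T^{-1})=\id$. On $\calH$ the functor $G_n$ is zero for $n\geq0$ and is the inclusion for $n<0$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weight}]
By Lemma \ref{lem_lambda} the map $\partial$ is injective on $K_0(\calA)$. By Corollary \ref{cor_sequence}, $K_1(\calT)$ is therefore the cokernel of $\partial$ on $K_1(\calA)$. In particular it is generated by classes of automorphisms.

Let $\alpha$ be an automorphism of $Z$. We show that its class in $K_1(\calT)$ comes from $K_1(\calH)$. The triangle $Z\to0\to TZ\to TZ$ shows that translation changes the sign of the class. So we may assume that $Z$ has weights in $[0,n]$, and use induction on $n$. The case $n=0$ is clear. For $n>0$ choose a distinguished triangle $P\xrightarrow{\pi}Z\to Z'\to TP$ with $P$ in $\calH$ and $Z'$ of weights in $[1,n]$. There are no non-zero morphisms $P\to Z'$, so $\pi$ and $\alpha\pi$ factor through each other. Elementary column operations then give an automorphism $\beta$ of $P\oplus P$ with $\alpha\circ(\pi,0)=(\pi,0)\circ\beta$. Extend $(\beta,\alpha)$ to an automorphism $(\beta,\alpha,\gamma)$ of a distinguished triangle on $(\pi,0)$. The class of $\alpha$ is the sum of the classes of $\beta$ and $\gamma$. As $\gamma$ acts on $Z'\oplus TP$, which has weights in $[1,n]$, the induction hypothesis applies to it. Thus $K_1(\calH)\to K_1(\calT)$ is surjective.

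The kernel of this map contains $N$. Conversely, let $x$ be in the kernel. Its image in $K_1(\calT^\oplus)/N_4(\calT)$ is $\partial y$ for some $y$, and $y=\lambda\iota\partial y=0$ by Lemma \ref{lem_lambda}. So $x\in N$. Together with (B1) and \cite[Lemma 2.2]{Br1}, this shows that $\calV(\calH)/N\to\calV(\calT)$ is an equivalence. The statement about determinant functors follows.

It remains to bound $N$. Clearly $N_4(\calH)\subseteq N$. By (B3), the weight complex of an automorphism in $\calT$ lifts to an automorphism in the homotopy category of complexes over $\calH$, uniquely up to a $2$-unipotent automorphism. Taking the class of a lift defines a homomorphism
\[
K_1(\calT^\oplus)\to K_1(\calH)/\Nb_8(\calH),
\]
whose composite with $K_1(\calH)\to K_1(\calT^\oplus)$ is the projection. The lift of a $4$-unipotent automorphism is $8$-unipotent, so this homomorphism vanishes on $N_4(\calT)$. Hence $N\subseteq\Nb_8(\calH)$, and $\Nb_8(\calH)\subseteq N_{32}(\calH)$ by Proposition \ref{prop_strict}.
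\end{proof}

\end{document}
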